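# Which reductive $p$-adic groups have self-dual supercuspidal representations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all connected reductive groups, over all non-archimedean local fields, that have an irreducible self-dual supercuspidal representation. When one exists, there is an orthogonal one with trivial central character. In residue characteristic 2 one always exists, and it can be defined over $\mathbb Q$. In odd residue characteristic there is an obstruction coming from certain inner forms of type $A$. This removes all hypotheses from the existence criterion of Adler and Mishra, and also corrects it. Over finite fields we reduce their ten excluded types to one, for which the answer depends on the isogeny type.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with maximal ideal $\mathfrak p=(\varpi)$ and residue field of order $q$ and characteristic $p$. Let $G$ be a connected reductive $F$-group with centre $Z$. Representations are smooth and complex. An irreducible representation is *orthogonal* if it has a nonzero invariant symmetric bilinear form.

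### Previous results

Self-dual supercuspidal representations of general linear groups and division algebras were studied by Adler [Ad], Prasad [P2] and Bushnell–Henniart [BH2]. Mishra [Mi] considered tame quasi-split groups whose Weyl group contains $-1$. The strongest general statements I know are the following, from Theorems A and B of Adler–Mishra [AM].

* For $p$ odd, they state that self-dual supercuspidals exist if and only if $G$ has no factor of inner type $A_{2r}$. They exclude ten small unitary types with $q\le5$, and assume a splitting hypothesis on maximally unramified elliptic tori.
* For $p=2$, they state that such representations exist, excluding factors ${}^2A_3$ and ${}^2A_4$ when $q=2$.
* Over a finite field, self-dual cuspidals exist if and only if there is no factor $A_{2r}$. Here they exclude ${}^2A_2(q)$ for $q\le4$, ${}^2A_3(q)$ for $q=2,3,5$, and ${}^2A_4(q)$ for $q\le5$. They treat a few excluded groups individually and leave $SU_5(2)$ explicitly open.

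### New results

Write $G_{\rm ad}=\prod_i\operatorname{Res}_{F_i/F}G_i$ with each $G_i$ absolutely simple and adjoint. Let $q_i$ be the order of the residue field of $F_i$, and let $g_i\in G_i(F_i)$ be the image of $g\in G(F)$.

Suppose $G_i=PGL_m(D)$, where $D$ is a central division $F_i$-algebra of degree $d$. Let $2^s$ be the largest power of 2 dividing $d$. Call $i$ **critical** if
$$m\ge3\text{ is odd}\quad\text{and}\quad 2^s\mid q_i-1 .$$
For critical $i$ put
$$\nu_i(g)=(-1)^{\lfloor d/2\rfloor}\operatorname{Nrd}(g_i)\ \in\ F_i^\times/F_i^{\times 2^s}.$$
If $d$ is odd, this group is trivial.

**Theorem A.** *Let $G$ be any connected reductive $F$-group.*

1. *If $p=2$, then $G(F)$ has an irreducible supercuspidal representation that is orthogonal, has trivial central character, and is defined over $\mathbb Q$.*
2. *If $p$ is odd, the following are equivalent.*
   * (a) *$G(F)$ has an irreducible self-dual supercuspidal representation.*
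   * (b) *$G(F)$ has an irreducible orthogonal supercuspidal representation with trivial central character.*
   * (c) *There is $g\in G(F)$ with $\nu_i(g)\ne1$ for every critical $i$.*

   *If these hold and $G_{\rm ad}$ is isotropic, there are infinitely many representations as in* (b).

Condition (c) is vacuous if there is no critical factor. If $G$ is adjoint or quasi-split, it says that there is no isotropic factor of inner type $A_{2r}$. In general it is stronger, as the following special case shows.

**Corollary B.** *Let $p$ and $m\ge3$ be odd, and let $D$ be a central division $F$-algebra of degree $d$. Then $SL_m(D)$ has an irreducible self-dual supercuspidal representation if and only if $d$ is even and either $q\equiv3\pmod4$ or $v_2(d)>v_2(q-1)$.*

For example, if $D$ is the quaternion division algebra over $\mathbb Q_5$, then $SL_3(D)$ has none. This group has type $A_5$ and satisfies all hypotheses of [AM, Theorem B], so that theorem needs correction. The gap is in the passage to inner forms, [AM, Proposition 8.10]: a rational point of the Weyl group need not have a representative in $G(F)$. No result of [AM] is used below.

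Over a finite field, a factor of type $X(q')$ means the restriction of scalars of an absolutely simple group of type $X$ over $\mathbb F_{q'}$.

**Theorem C.** *Let $G$ be a connected reductive group over $\mathbb F_q$.*

1. *If $G$ has a factor of type $A_{2r}$ $(r\ge1)$ or ${}^2A_3(2)$, then $G(\mathbb F_q)$ has no irreducible self-dual cuspidal representation.*
2. *If $G$ has no such factor and no factor of type ${}^2A_3(3)$, then $G(\mathbb F_q)$ has one.*
3. *$SU_4(3)$ has one, and $PGU_4(3)$ has none.*

This is a complete classification for $q\ne3$. I do not give a criterion for arbitrary finite groups with a factor ${}^2A_3(3)$. The theorems concern existence, and make no claim about the Deligne–Lusztig and depth-zero refinements in [AM].

## 2. Residue characteristic two

We adapt the simple supercuspidals of Gross and Reeder [GR, §9] to an arbitrary group. For dyadic $GL_{2n+1}$, self-dual ones appear in [HO].

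Let $S$ be a maximal split torus, $M=Z_G(S)$ and $\mathcal N=N_G(S)(F)$. Fix an alcove $C$ in the apartment of $S$ in the reduced building. Let $I$ be the pro-$p$ radical of its Iwahori subgroup, and $M_1$ the pro-$p$ radical of the parahoric subgroup of $M(F)$. We use the following facts of Bruhat–Tits theory, valid for every $G$; see [Vi, §3].

* The walls are the zero sets of the affine roots $\Sigma+\mathbb Z$ of a reduced root system $\Sigma$. Each affine root $\alpha$ has a root subgroup $U_\alpha$, and $nU_\alpha n^{-1}=U_{n\alpha}$ for $n\in\mathcal N$. If $\alpha$ is positive on $C$, then $U_\alpha\subset I$.
* $G(F)=I\mathcal NI$ and $I\cap\mathcal N=M_1$.
* Let $\alpha$ be a simple affine root, and let $P_\alpha^+$ be the pro-$p$ radical of the parahoric subgroup of the corresponding face of $C$. Then $P_\alpha^+$ is a proper open normal subgroup of $I$, and $I=U_\alpha P_\alpha^+$. Moreover $P_\alpha^+$ contains $M_1$ and every $U_\beta$ with $\beta>0$, $\beta\ne\alpha$.

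*Proof of Theorem A(1).* The group $I/P_\alpha^+$ is a nontrivial finite 2-group, so it has a character $\chi_\alpha$ of order 2. Put $\chi=\prod_\alpha\chi_\alpha$. Then $\chi$ is trivial on $M_1$. For $\beta>0$, it is nontrivial on $U_\beta$ exactly when $\beta$ is simple.

Suppose $n\in\mathcal N$ intertwines $\chi$. Then for each simple $\alpha$, the root $n\alpha$ is negative or simple. Let $x\in C$ be the point where the simple affine roots of each irreducible component take a common value. Since $n$ preserves the components,
$$\alpha(n^{-1}x)=(n\alpha)(x)\le\alpha(x)\qquad\text{for all simple }\alpha .$$
In each component a positive combination of the simple affine roots is constant, so equality holds throughout. Thus $nx=x$. Hence $n$ stabilizes $C$, normalizes $I$, and fixes $\chi$.

Let $\mathcal N_\chi$ be the stabilizer of $(C,\chi)$ in $\mathcal N$. We have shown that the intertwining set of $\chi$ is the group $K=\mathcal N_\chi I$. This group is open, contains $Z(F)$, and is compact modulo $Z(F)$. As $\chi|_{M_1}=1$, the formula $\tilde\chi(nk)=\chi(k)$ defines a character $K\to\{\pm1\}$, trivial on $Z(F)$.

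Only elements of $K$ intertwine $\tilde\chi$. By the standard criterion [BH1, §11.4], $\operatorname{c-Ind}_K^{G(F)}\tilde\chi$ is irreducible and supercuspidal. The $\mathbb Q$-valued functions give a $\mathbb Q$-structure, and $\sum_{y\in K\backslash G(F)}f_1(y)f_2(y)$ is a nonzero invariant symmetric form. ∎

## 3. A source of orthogonal supercuspidals

**In §§3–5, $p$ is odd.** Fix an additive character $\psi$ of $F$ that is trivial on $\mathfrak p$ and has $\psi(1)\ne1$.

The first lemma adapts the count of self-inverse double cosets in [Ma].

**Lemma 3.1.** *Let $K\supset Z(F)$ be an open subgroup of $G(F)$, compact modulo $Z(F)$. Let $\chi$ be a smooth character of $K/Z(F)$ of odd order. Assume:*

1. *$\chi$ is nontrivial on $K\cap N(F)$ for the unipotent radical $N$ of every proper parabolic $F$-subgroup;*
2. *some $t\in G(F)$ normalizes $K$, satisfies $t^2\in K$, and conjugates $\chi$ to $\chi^{-1}$.*

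*Then some irreducible orthogonal supercuspidal representation of $G(F)$ contains $\chi$.*

*Proof.* By (1) and Mackey's formula, all proper Jacquet modules of $V=\operatorname{c-Ind}_K^{G(F)}\chi^{-1}$ vanish. A finitely generated representation with this property and with a central character is admissible [Re, Chapters IV, VI]. Since $V$ is also unitary, it is a finite direct sum of irreducible supercuspidals.

Let $\mathcal H$ be the $\chi$-eigenspace of $K$ in $V$. It is finite-dimensional, and consists of the functions, compactly supported modulo $Z(F)$, with
$$f(k_1gk_2)=\chi(k_1)^{-1}f(g)\chi(k_2).$$
The involution $\iota f(g)=f(g^{-1})$ preserves $\mathcal H$. We compute its trace in two ways.

Matrix coefficients identify $\mathcal H$ with $\bigoplus_\pi(\pi^\vee)^\chi\otimes\pi^\chi$. Here $\pi$ runs over the irreducible supercuspidals with trivial central character, and superscripts denote eigenspaces. The involution exchanges the summands of $\pi$ and $\pi^\vee$. Suppose $\pi$ is self-dual, with invariant form $B$ of sign $\epsilon(\pi)$. Its summand is spanned by the functions $B(w,\pi(g)v)$ with $v,w\in\pi^\chi$, and $\iota$ acts by $w\otimes v\mapsto\epsilon(\pi)\,v\otimes w$. Therefore
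$$\operatorname{tr}\iota=\sum_{\pi\simeq\pi^\vee}\epsilon(\pi)\dim\pi^\chi .$$

On the other hand, $\mathcal H$ has a basis of functions $f_x$, each supported on one double coset $KxK$, with $f_x(x)=1$. Only cosets with $KxK=Kx^{-1}K$ contribute to the trace. For these, $\iota f_x=f_x(x^{-1})f_x$. The scalar is $\pm1$ and lies in the odd-order group $\chi(K)$, so it is $1$. By (2), the self-inverse coset $tK$ supports the function $tk\mapsto\chi(k)$ in $\mathcal H$. Hence $\operatorname{tr}\iota>0$, and some $\pi$ with $\pi^\chi\neq0$ has $\epsilon(\pi)=1$. ∎

Call an $F$-linear form on $\operatorname{Lie}G_{\rm ad}$ **cuspidal** if it is nonzero on the Lie algebra of the unipotent radical of every proper parabolic $F$-subgroup. Producing supercuspidals from elliptic elements of the Lie algebra is a familiar idea; compare [BP]. The version below needs no exponential map.

**Proposition 3.2.** *Let $X$ be a cuspidal linear form. Suppose $t\in G(F)$ satisfies $X\circ\operatorname{Ad}(t)=-X$, and that its image in $G_{\rm ad}(F)$ lies in a compact subgroup. Then $G(F)$ has an irreducible orthogonal supercuspidal representation with trivial central character. If $G_{\rm ad}$ is isotropic, it has infinitely many.*

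*Proof.* Embed $G_{\rm ad}$ in some $GL(W)$. Choose a $t$-stable lattice in $W$, with endomorphism ring $\mathfrak M$, and extend $X$ linearly to $\operatorname{End}W$. Write $\bar k\in GL(W)$ for the image of $k\in G(F)$. Put
$$J_n=\{k\in G(F):\bar k\in1+\varpi^{2n}\mathfrak M\},\qquad \chi_n(k)=\psi\bigl(\varpi^{-3n}X(\bar k-1)\bigr).$$
The group $J_n$ is open, compact modulo $Z(F)$, and normalized by $t$. Since $(\bar k-1)(\bar k'-1)\in\varpi^{4n}\mathfrak M$, for large $n$ the function $\chi_n$ is a character of $J_n/Z(F)$. Its order is a power of $p$.

*The element $t$ inverts $\chi_n$.* The form $X'=X+X\circ\operatorname{Ad}(t)$ vanishes on the tangent space of $G_{\rm ad}$ at $1$. So it is the differential at $1$ of a polynomial vanishing on $G_{\rm ad}$. Hence $X'(\bar k-1)=O(\varpi^{4n})$ for $k\in J_n$. This gives $\chi_n(tkt^{-1})=\chi_n(k)^{-1}$ for large $n$.

*The character $\chi_n$ is nontrivial on unipotent radicals.* Fix a minimal parabolic $P_0$ and a compact set $\Omega$ with $G(F)=\Omega P_0(F)$. The radicals in question are the $xNx^{-1}$, where $x\in\Omega$ and $N$ is one of finitely many standard radicals. For each $N$ and each $Y$ in a fixed basis of $\operatorname{Lie}N$, choose a polynomial curve $u_Y(z)\in N(F)$ with $\overline{u_Y(z)}=1+zY+O(z^2)$.

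By cuspidality and compactness there is $\delta>0$ with the following property: for each $x\in\Omega$ and each $N$, some basis element $Y$ has $|X(\operatorname{Ad}(x)Y)|\ge\delta$. Put
$$z=\varpi^{3n}/X(\operatorname{Ad}(x)Y),\qquad u=x\,u_Y(z)\,x^{-1}.\tag{3.1}$$
For large $n$, uniformly in $x$, we have $u\in J_n$ and $\chi_n(u)=\psi(1+O(\varpi^{3n}))\ne1$.

*Existence.* The character $\chi_n$ is trivial on $J_n\cap\langle t\rangle$, because there it equals its inverse and has odd order. So it extends to a character of $K=\langle t^2\rangle J_n$ that is trivial on $t^2$. Some positive power of $t$ lies in $J_n$, so $K$ is compact modulo $Z(F)$. For every large $n$, Lemma 3.1 now gives an orthogonal supercuspidal representation containing $\chi_n$.

*Infinitely many.* Let $G_{\rm ad}$ be isotropic. It suffices to show that a fixed irreducible $\pi$ contains $\chi_n$ for only finitely many $n$. Let $N_0$ be the unipotent radical of $P_0$. By the Cartan decomposition we may enlarge $\Omega$ so that $G(F)=\Omega S^+\Omega$. Here $S^+$ consists of the elements $a$ of a maximal split torus of $P_0$ with $|\alpha(a)|\ge1$ for all roots $\alpha$ in $N_0$.

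Fix $v\ne0$ in $\pi$. The set $\pi(\Omega)v$ is finite, so a single open subgroup of $N_0(F)$ fixes all of $\pi(S^+\Omega)v$. Hence for large $n$, each $\pi(g)v$ is fixed by an element $u$ as in (3.1), and so projects to zero in $\pi^{\chi_n}$. These vectors span $\pi$. ∎

We obtain cuspidal forms from tori. Let $H$ be a semisimple $F$-group. Call an $F$-torus $A\subset H$ a **frame** if:

* $Z_H(A)$ is anisotropic;
* over $\bar F$, the torus $A$ is generated by some of the coroots of a maximal torus containing $A$.

The second condition is independent of the maximal torus. Frames correspond under central isogenies. If $H$ is anisotropic, the trivial torus is a frame. We say that $t$ *inverts* $A$ if $tat^{-1}=a^{-1}$ on $A$.

**Lemma 3.3.** *Let $H$ be absolutely simple and adjoint, and let $t\in H(F)$ invert a frame $A$. If $H$ has type $G_2$, assume that $A$ is a maximal torus. Then $t$ lies in a compact subgroup, and there is a cuspidal form $X$ on $\operatorname{Lie}H$ with $X\circ\operatorname{Ad}(t)=-X$.*

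*Proof.* Put $L=Z_H(A)$. Then $L(F)$ is compact and contains $t^2$, which gives the first claim.

Choose a maximal $F$-torus $T\subset L$. Let $R$ be the set of absolute roots $\gamma$ for which $\gamma^\vee$ takes values in $A$. Extend each $d\gamma$ by zero on the root spaces. Since $R$ is Galois-stable, the span $\mathcal V$ of these forms is defined over $F$.

Each $\gamma\in R$ is orthogonal to the roots of $L$, so it extends to a character of $L$. Thus $L$ fixes $\mathcal V$ pointwise. Modulo $L(\bar F)$, the element $t$ normalizes $T$, and it then sends each $\gamma\in R$ to $-\gamma$. Thus $t$ acts on $\mathcal V$ by $-1$.

For a root $\alpha$ put $h_\alpha=d\alpha^\vee(1)$. If $\alpha|_A\ne1$, some $\gamma\in R$ has $d\gamma(h_\alpha)=\langle\gamma,\alpha^\vee\rangle\in\{\pm1,\pm2\}$. (In type $G_2$, take $\gamma=\alpha$.) Since $F$ is infinite and of characteristic not 2, there is $X\in\mathcal V(F)$ with
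$$X(h_\alpha)\ne0\quad\text{whenever }\alpha|_A\ne1 .$$

Suppose $X$ vanishes on $\operatorname{Lie}R_u(P)$ for a parabolic $F$-subgroup $P$. We show that $A\subset P$, working over $\bar F$. Choose a cocharacter $\mu$ of $A$ with centralizer $L$, and let $LU$ be the associated parabolic. By the Bruhat decomposition, $P=luP_1u^{-1}l^{-1}$ with $l\in L$, $u\in U$ and $P_1\supset T$. As $L$ fixes $X$ and $A$, we may take $l=1$. Changing $u$ by an element of $U\cap P_1$, we may write $u=\prod u_\alpha(c_\alpha)$. The product is over the roots $\alpha$ such that $\langle\alpha,\mu\rangle>0$ and $-\alpha$ is a root of $R_u(P_1)$.

If $u\ne1$, choose $\alpha$ with $c_\alpha\ne0$ and $\langle\alpha,\mu\rangle$ minimal, and take a root vector $e_{-\alpha}$. By minimality, the $\operatorname{Lie}T$-component of $\operatorname{Ad}(u)e_{-\alpha}$ is a nonzero multiple of $h_\alpha$. Then $X(\operatorname{Ad}(u)e_{-\alpha})\ne0$, a contradiction. So $u=1$ and $A\subset P$.

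A maximal $F$-torus of $P$ containing $A$ lies in $L$, so it is anisotropic. The $F$-character $\det(\operatorname{Ad}|\operatorname{Lie}R_u(P))$ is therefore trivial on it. This forces $P=H$. ∎

## 4. Existence for odd $p$

For an adjoint group $H$, let $H^+$ be the image of $H_{\rm sc}(F)$ in $H(F)$. We look for elements inverting frames in prescribed cosets of $H^+$.

**Lemma 4.1.** *Every $y\in F^\times$ is a norm from a separable extension of any prescribed degree.*

*Proof.* By induction we may assume that the degree is a prime $\ell$. If $\ell$ divides the valuation of $y$, use the unramified extension. Otherwise some $\varpi'=y^ax^\ell$, with $\ell\nmid a$ and $x\in F^\times$, is a uniformizer. Use the separable Eisenstein polynomial $T^\ell+\varpi'T+(-1)^\ell\varpi'$. The norm group contains $\varpi'$ and $F^{\times\ell}$, hence $y$. ∎

We will use the following fact twice. Let $D$ have degree $d$, with $md=2k$. Every extension $L_0/F$ of degree $k$ embeds in $M_m(D)$. Its centralizer is a quaternion algebra over $L_0$, with invariant
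$$k\operatorname{inv}(D)=m/2\ \text{ in }\mathbb Q/\mathbb Z.\tag{4.1}$$

**Lemma 4.2.** *Let $md=2k$, let $2^s\,\|\,d$, and let $g\in GL_m(D)$. If $m$ is odd and $2^s\mid q-1$, assume that $(-1)^k\operatorname{Nrd}g\notin F^{\times2^s}$. Then some $t\in g\,SL_m(D)$ inverts a frame of $SL_m(D)$ that is conjugate over $\bar F$ to*
$$\{\operatorname{diag}(x_1,x_1^{-1},\dots,x_k,x_k^{-1})\}.$$

*Proof.* Put $y=(-1)^k\operatorname{Nrd}g$. We first find a separable extension $L_0/F$ of degree $k$ and $c\in L_0$ of norm $y$, with $c$ a nonsquare if $m$ is odd. For $m$ even this is Lemma 4.1.

Let $m$ be odd, so that $2^{s-1}\,\|\,k$. We claim that $y=z^{2^j}$ with $z\in F$ a nonsquare and $j\le s-1$. If $y\notin F^{\times2^s}$, take $j$ maximal with $y\in F^{\times 2^j}$. If $y=x^{2^s}$, then $2^s\nmid q-1$. In that case take $j=s-1$ and $z=\zeta x^2$, where $\zeta$ generates the 2-power roots of unity in $F$.

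Each finite extension of $F$ has three quadratic extensions. So there is a tower of quadratic extensions $F'/F$, of total degree $2^j$, in which $z$ remains a nonsquare. By Lemma 4.1, $z=N_{L_0/F'}(c)$ with $[L_0:F']=k/2^j$. Then $c$ is a nonsquare and $N_{L_0/F}(c)=y$.

In both cases, choose a nonsquare $b\in L_0^\times$ with Hilbert symbol $(b,c)_{L_0}=(-1)^m$. By (4.1), the centralizer of $L_0$ contains elements $\beta,t$ with
$$\beta^2=b,\qquad t^2=c,\qquad t\beta=-\beta t .$$
Now $\operatorname{Nrd}t=N_{L_0/F}(-c)=\operatorname{Nrd}g$, so $t\in g\,SL_m(D)$. The element $t$ inverts the norm-one torus of $L_0(\beta)/L_0$. This torus has the stated shape over $\bar F$. Its centralizer is the anisotropic maximal torus given by the field $L_0(\beta)$. ∎

**Lemma 4.3.** *Let $H=SO(V)$, where $V$ has dimension 5 and Witt index 1. Every coset of $H^+$ in $H(F)$ contains an element inverting an anisotropic maximal torus.*

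*Proof.* Choose a nondegenerate 4-dimensional subspace $V'$ containing a hyperbolic plane. The group $H^+$ is the kernel of the spinor norm, which is already surjective on the special orthogonal group of that plane. So each coset meets $SO(V')(F)$. Since $V'$ has Witt index 1, $\operatorname{Spin}(V')=\operatorname{Res}_{F'/F}SL_2$ for a quadratic field extension $F'$. Apply Lemma 4.2 over $F'$ with $m=2$, $d=1$. The resulting torus is anisotropic and maximal in $SO(V')$, hence maximal in $H$. ∎

**Proposition 4.4.** *Let $G$ be absolutely simple, adjoint and isotropic, and not of the form $PGL_m(D)$ with $m$ odd. Every coset of $G^+$ in $G(F)$ contains an element inverting a frame. In type $G_2$ the frame can be taken to be a maximal torus.*

*Proof.* We use this consequence of the classification over local fields [Ti]: an absolutely simple adjoint group with relative root system $A_{m-1}$, $m\geq 2$, is either $PGL_m(D)$ or, for $m=2$, the group of Lemma 4.3.

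Let $S$ be a maximal split torus, $M=Z_G(S)$, and $\Phi$ the relative root system, of rank $r$. By assumption $\Phi$ is not $A_r$ with $r$ even. The Bruhat decomposition gives $G(F)=M(F)G^+$, so the coset has a representative $g\in M(F)$.

Choose a closed subsystem $\Psi\subset\Phi$ of rank $r$ as follows.

| $\Phi$ | $\Psi$ |
|---|---|
| $A_r$, $r$ odd | $\Phi$ |
| $C_r$, $BC_r$ | $\{\pm2e_i\}$ |
| $B_r$, $D_r$, $r$ even | $\{\pm e_{2i-1}\pm e_{2i}\}$ |
| $B_r$, $r$ odd | $\{\pm e_{2i-1}\pm e_{2i}\}$ on the first $r-1$ coordinates, and $\pm e_r$ |
| $D_r$, $r$ odd | $\{\pm e_{2i-1}\pm e_{2i}\}$ on the first $r-3$ coordinates, and $D_3=A_3$ on the rest |
| $G_2,F_4,E_7,E_8$ | $A_1^r$, inside $A_1^2$, $D_4$, $D_6A_1$, $D_8$ respectively |
| $E_6$ | $A_5A_1$ |

Each component $\Psi_j$ has type $A_{m_j-1}$ with $m_j$ even. In standard coordinates on $\Psi_j$, take the orthogonal roots $e_1-e_2,e_3-e_4,\dots,e_{m_j-1}-e_{m_j}$. Let $S_j\subset S$ be the torus generated by their coroots, and put $S_0=\prod_jS_j$.

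No root of $\Phi$ is trivial on $S_0$. This is clear when all $m_j=2$, and in type $A_r$. In type $D_r$ with $r$ odd, the orthogonal complement of the chosen roots is a coordinate axis, which contains no root. In type $E_6$, the roots orthogonal to $A_1$ form the $A_5$, so the claim follows from type $A$. Hence $Z_G(S_0)=M$.

Let $H$ be the connected reductive $F$-subgroup generated by $M$ and the root groups of $\Psi$ [BT, §3]. Its connected centre is anisotropic, since $\Psi$ has rank $r$. Its isotropic $F$-simple factors $H_j$ have relative root systems $\Psi_j$. So each $H_j$ is isogenous to a restriction of scalars of some $SL_{m_j}(D_j)$, or of the group in Lemma 4.3.

Apply Lemma 4.2 or 4.3 to the image of $g$ in $H_{j,\rm ad}(F)$. We get an element $h_j$ in the image of $H_{j,\rm sc}(F)$, and a frame $A_j\subset H_j$ inverted by $gh_j$. Moreover $A_j$ contains an $H_j(\bar F)$-conjugate of $S_j$. In the case of Lemma 4.3 this holds because $A_j$ is a maximal torus. In the case of Lemma 4.2 it follows from the stated shape of $A_j$, since $S_j$ has the same shape with repeated entries.

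Put $t=g\prod_jh_j$ and $A=\prod_jA_j$. Each map $H_{j,\rm sc}\to G$ lifts to $G_{\rm sc}$, so $t\in gG^+$. The element $t$ inverts $A$. The torus $A$ is generated by coroots of $G$, because $H$ has maximal rank. Since $A$ contains an $H(\bar F)$-conjugate of $S_0$, and $Z_G(S_0)=M\subset H$, we have $Z_G(A)=Z_H(A)$. This group is an almost direct product of the $Z_{H_j}(A_j)$, the anisotropic simple factors of $H$, and the connected centre of $H$. So it is anisotropic, and $A$ is a frame. In type $G_2$ the group is split and $\dim A=2$. ∎

*Proof of (c)⇒(b) and of the last assertion of Theorem A.* Let $g$ be as in (c). For each $i$ there is $t_i\in g_iG_i^+$ inverting a frame of $G_i$ over $F_i$:

* If $G_i$ is anisotropic, use the trivial frame.
* If $G_i=PGL_m(D)$ with $m\ge3$ odd, then (c) forces $d$ to be even and supplies the hypothesis of Lemma 4.2.
* In all other cases use Proposition 4.4.

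Multiplying $g$ by an element from $G_{\rm sc}(F)=\prod G_{i,\rm sc}(F_i)$, we get $t\in G(F)$ with components $t_i$. Lemma 3.3 gives cuspidal forms $X_i$ negated by $t_i$. Then $X=\sum_i\operatorname{tr}_{F_i/F}\circ X_i$ is cuspidal, since parabolic $F$-subgroups of $G_{\rm ad}$ are products of restrictions of scalars of parabolic subgroups of the $G_i$. Apply Proposition 3.2. ∎

## 5. The obstruction

**Lemma 5.1.** *Let $m\ge3$ be odd and let $Q$ be any prime power. No irreducible cuspidal representation of $SL_m(\mathbb F_Q)$ is $GL_m(\mathbb F_Q)$-conjugate to its dual.*

*Proof.* Otherwise, by Clifford theory, some irreducible cuspidal representation of $GL_m(\mathbb F_Q)$ is a twist of its dual by a character of the determinant. In Green's parametrization it corresponds to a character $\xi$ of $\mathbb F_{Q^m}^\times$ with $m$ distinct Galois conjugates. On the norm-one subgroup we then have $\xi^{-1}=\xi^{Q^j}$ for some $j$. Iterating $m$ times gives $\xi^{-1}=\xi$ there. That subgroup has odd order $1+Q+\dots+Q^{m-1}$, so $\xi$ is trivial on it. Thus $\xi^Q=\xi$, a contradiction. ∎

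Now let $m\ge3$ be odd and let $D$ have degree $d$, with $2^s\,\|\,d$ and $2^s\mid q-1$. For $g\in GL_m(D)$ put $\nu(g)=(-1)^{\lfloor d/2\rfloor}\operatorname{Nrd}g\in F^\times/F^{\times2^s}$.

**Lemma 5.2.** *Let $\gamma,h\in GL_m(D)$. Suppose $E=F[\gamma]$ is a field of 2-power degree and $h\gamma h^{-1}=-\gamma$. Then $\nu(h)\ne1$.*

*Proof.* Put $E_0=F[\gamma^2]$, of degree $2^j$. Then $[E:E_0]=2$. Since $[E:F]$ divides $md$, we have $j+1\le s$; in particular $d$ is even. The centralizer $B$ of $E_0$ contains $h$, and has degree $2r=md/2^j$ over $E_0$.

Choose a separable extension $L_0/E_0$ of degree $r$ not containing $E$: unramified if $E/E_0$ is ramified, and totally ramified otherwise. By Skolem–Noether, the inclusion of $E$ in $B$ extends to $L_0E$. By (4.1), the centralizer of $L_0$ is a quaternion division algebra. So it contains $t$ with $t\gamma=-\gamma t$, $t^2=c\in L_0$ and $(\gamma^2,c)_{L_0}=-1$. Hence
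$$\bigl(\gamma^2,(-1)^r\operatorname{Nrd}_Bt\bigr)_{E_0}=\bigl(\gamma^2,N_{L_0/E_0}c\bigr)_{E_0}=-1 .$$
The element $ht^{-1}$ centralizes $E$, so its reduced norm in $B$ is a norm from $E$. Therefore $b=(-1)^r\operatorname{Nrd}_Bh$ also has $(\gamma^2,b)_{E_0}=-1$. In particular $b$ is a nonsquare in $E_0$. Also $N_{E_0/F}(b)=(-1)^{md/2}\operatorname{Nrd}h$ represents $\nu(h)$.

Suppose $\nu(h)=1$. Then $N_{E_0/F}(b)=x^{2^{j+1}}$ for some $x\in F^\times$. So $b/x^2$ has norm 1, and is a unit with nonsquare residue. The residue field norm of that residue is a nonsquare $z\in\mathbb F_q^\times$. We have $z^e=1$, where $e\mid2^j$ is the ramification index of $E_0/F$. But $2^{j+1}\mid q-1$, so every nonsquare in $\mathbb F_q^\times$ has order divisible by $2^{j+1}$. This is a contradiction. ∎

We need two known results.

**(R) Restriction** ([Si], [HV, §3]). The pullback to $G_{\rm sc}(F)$ of an irreducible representation of $G(F)$ is a finite direct sum of irreducible representations, all $G(F)$-conjugate. Every irreducible representation of $SL_m(D)$ occurs in one of $GL_m(D)$. Supercuspidality is preserved in both directions, since the unipotent radicals agree.

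**(T) Types.** Let $\Pi$ be an irreducible supercuspidal representation of $GL_m(D)$. Put $U=GL_m(\mathcal O_D)$, $U^1=1+M_m(\mathfrak p_D)$ and $\mathcal K=\langle\varpi_D\rangle U$. Then one of the following holds.

* *Level zero* ([GSZ], [MP, §6]). The space $\Lambda=\Pi^{U^1}$ is a sum of cuspidal representations of $U/U^1=GL_m(\mathbb F_{q^d})$, and $\Pi=\operatorname{c-Ind}_{\mathcal K}^{GL_m(D)}\Lambda$.
* *Positive level.* There are a hereditary order $\mathfrak A$ with radical $\mathfrak P$, an integer $r\ge1$, and an element $\beta$ with these properties: $F[\beta]$ is a field, $F[\beta]^\times$ normalizes $\mathfrak A$, $\beta\mathfrak A=\mathfrak P^{-r}$, and $\Pi$ contains the character $\psi_\beta(1+x)=\psi(\operatorname{Trd}(\beta x))$ of $1+\mathfrak P^r$.

The second case follows from the main theorem of [SS], by restricting a simple character contained in $\Pi$ to $1+\mathfrak P^r$.

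**Proposition 5.3.** *Let $\pi$ be an irreducible supercuspidal representation of $SL_m(D)$. If $g\in GL_m(D)$ and $\pi^\vee\simeq\pi^g$, then $\nu(g)\ne1$.*

*Proof.* Suppose $\nu(g)=1$. Let $G^\sharp=\operatorname{Nrd}^{-1}(F^{\times2^s})$. This is an open normal subgroup of finite index in $GL_m(D)$. It contains every pro-$p$ subgroup, and $\nu$ is constant on its cosets.

Choose an irreducible representation $\Pi$ of $GL_m(D)$ containing $\pi$, and a constituent $\sigma$ of $\Pi|_{G^\sharp}$ containing $\pi$. The space $\operatorname{Hom}_{SL_m(D)}(\sigma^g,\sigma^\vee)$ is nonzero and finite-dimensional. The abelian group $G^\sharp/SL_m(D)$ acts on it, and an eigenvector gives
$$\sigma^\vee\simeq\sigma^g\otimes(\eta\circ\operatorname{Nrd})\tag{5.1}$$
for a smooth character $\eta$. Twisting $\Pi$ by $\xi\circ\operatorname{Nrd}$ replaces $\eta$ by $\eta\xi^{-2}$. As $p$ is odd, we may therefore assume that $\eta$ is trivial on $1+\mathfrak p$. Then $\eta\circ\operatorname{Nrd}$ is trivial on every pro-$p$ subgroup. By conjugation, (5.1) holds for every constituent $\sigma$ of $\Pi|_{G^\sharp}$. Now apply (T).

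*Level zero.* Since $\operatorname{Nrd}g\in\pm F^{\times2^s}$, we may assume in (5.1) that $g\in U$. Choose $\sigma$ with $\sigma^{U^1}\ne0$. Put $\mathcal K^\sharp=\mathcal K\cap G^\sharp$, and let $\Lambda_1$ be an irreducible $\mathcal K^\sharp$-subrepresentation of $\sigma^{U^1}=\sigma\cap\Lambda$. Then $\sigma=\bigoplus_{x\in G^\sharp/\mathcal K^\sharp}x\Lambda_1$, so $\sigma^{U^1}=\Lambda_1$.

The preimage of $SL_m(\mathbb F_{q^d})$ in $U$ is generated by pro-$p$ subgroups. So it lies in $G^\sharp$, and (5.1) gives $\Lambda_1^\vee\simeq\Lambda_1^g$ as representations of $SL_m(\mathbb F_{q^d})$. Let $\rho$ be an irreducible constituent of $\Lambda_1$ for this group. It is cuspidal, and Clifford theory gives $\rho^\vee\simeq\rho^x$ for some $x\in\mathcal K^\sharp U$.

The reduced norm of $\varpi_D\in GL_m(D)$ has odd valuation $m$. Hence $x\in\langle\varpi_D^{2^s}\rangle U$. With the odd number $d'=d/2^s$, we get $x^{d'}\in F^\times U$ and $\rho^\vee\simeq\rho^{x^{d'}}$. This contradicts Lemma 5.1.

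*Positive level.* Choose $\sigma$ containing $\psi_\beta$. By (5.1), $\sigma^g$ contains $\psi_{-\beta}$. Two characters of compact open subgroups that occur in the same irreducible representation intertwine. Hence some $h\in G^\sharp g$ satisfies
$$\psi\bigl(\operatorname{Trd}((\beta+h\beta h^{-1})x)\bigr)=1\qquad\text{for all }x\in\mathfrak P^r\cap h\mathfrak P^rh^{-1}.$$
By duality of lattices, $\beta+h\beta h^{-1}\in\mathfrak P^{1-r}+h\mathfrak P^{1-r}h^{-1}$. So there are $\beta_1,\beta_2\in\beta(1+\mathfrak P)$ with $h\beta_1h^{-1}=-\beta_2$. Put $\beta_0=\beta$.

Some power of $\beta$ lies in $\varpi^{\mathbb Z}(1+\mathfrak P)$. Write $\beta^{2^je}\in\varpi^a(1+\mathfrak P)$ with $j\ge1$ and $e$ odd. For $i=0,1,2$, the element $\varpi^{-a}\beta_i^{2^je}\in1+\mathfrak P$ topologically generates a pro-$p$ group. Let $u_i$ be its unique $2^j$-th root in that group. Then $u_i\in F[\beta_i]$, and uniqueness gives $hu_1h^{-1}=u_2$. The elements $\gamma_i=\beta_i^eu_i^{-1}$ satisfy
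$$\gamma_i^{2^j}=\varpi^a,\qquad\gamma_i\in\gamma_0(1+\mathfrak P),\qquad h\gamma_1h^{-1}=-\gamma_2 .$$

Put $v_i=2^{-j}\sum_{l=0}^{2^j-1}\gamma_0^l\gamma_i^{-l}$. Each summand lies in $1+\mathfrak P$, so $v_i\in1+\mathfrak P\subset G^\sharp$. Also $\gamma_0v_i=v_i\gamma_i$. Thus $h'=v_2hv_1^{-1}$ conjugates $\gamma_0$ to $-\gamma_0$, and $\nu(h')=\nu(g)=1$. Finally, $F[\gamma_0]\subset F[\beta]$ is a field obtained by successive square roots, so it has 2-power degree. This contradicts Lemma 5.2. ∎

*End of the proof of Theorem A.* Clearly (b) implies (a). Assume (a), and pull the representation back to $G_{\rm sc}(F)$. By (R), a constituent $\boxtimes_i\pi_i$ is conjugate to its dual by some $g\in G(F)$. So each $\pi_i$ is supercuspidal and satisfies $\pi_i^\vee\simeq\pi_i^{g_i}$. Proposition 5.3, applied over $F_i$, gives $\nu_i(g)\ne1$ for every critical $i$. ∎

*Proof of Corollary B.* On $SL_m(D)$, the function $\nu$ is the constant $(-1)^{\lfloor d/2\rfloor}$. If $s=0$, condition (c) fails. If $s=1$, it says that $-1$ is a nonsquare. If $s\ge2$, it says that $2^s\nmid q-1$. ∎

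## 6. Finite fields

In this section all groups are over $\mathbb F_q$, for any prime power $q$. The use of primitive prime divisors and of parity arguments follows [AM]. We use these standard facts; see [DL], [Ca], [GM] and [LS].

**(F1)** A character in general position of an anisotropic maximal torus of a semisimple group gives an irreducible cuspidal Deligne–Lusztig representation. This is self-dual when the character is Weyl conjugate to its inverse. Let $H$ be adjoint, with simply connected dual group $H^*$. Then these representations correspond bijectively to the classes of regular semisimple $x\in H^*(\mathbb F_q)$ with anisotropic centralizer. For such elements, geometric and rational conjugacy agree. Duality corresponds to $x\mapsto x^{-1}$. Twisting by characters of $H(\mathbb F_q)/H^+$ corresponds to multiplication by $Z(H^*)(\mathbb F_q)$. Each of these representations contains a given nondegenerate character of a maximal unipotent subgroup exactly once.

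**(F2)** The irreducible cuspidal representations of $U_n(q)$ correspond to the multisets of $n$ elements of $\bar{\mathbb F}_q^\times$ that are stable under $z\mapsto z^{-q}$, with all orbits of odd length and all multiplicities triangular numbers. Duality is inversion. Twisting by a character of the determinant is multiplication by an element of $\mu_{q+1}$. The central character is trivial exactly when the product of the elements is 1.

Let $H$ be absolutely simple and adjoint. For an irreducible representation $\pi$ of $H(\mathbb F_q)$, let $\mathcal X(\pi)$ be the group of characters $\omega$ of $H(\mathbb F_q)/H^+$ with $\pi\otimes\omega\simeq\pi$. Call $H$ **good** if it has an irreducible self-dual cuspidal $\pi$ with $|\mathcal X(\pi)|$ odd.

**Proposition 6.1.** *$H$ is good unless it has type $A_{2r}$, $A_1(3)$, or ${}^2A_3(q)$ with $q\in\{2,3,5\}$.*

*Proof.* For $j\ge2$ choose $\lambda_j\in\bar{\mathbb F}_q^\times$ of odd order $N$, where $q$ has order $2j$ modulo $N$ and $q^j\equiv-1\pmod N$. Zsigmondy's theorem gives a prime $N$, except for $(q,j)=(2,3)$, where we take $N=9$. Let $\lambda_1$ have order $q+1$. For $j\ge1$, the set $O_j=\{\lambda_j^{q^i}\}$ has $2j$ elements and is stable under inversion. Let $T_j$ be the anisotropic maximal torus of $Sp_{2j}$ or $SO_{2j}^-$ with $T_j(\mathbb F_q)=\mu_{q^j+1}$.

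In the first five cases below we use (F1). It suffices to find a regular $x$ with anisotropic centralizer that is conjugate to $x^{-1}$, but not to $zx$ for any central $z$ of order 2. The last condition is automatic if $x$ has odd order. Odd-order elements of a special orthogonal group lift uniquely to odd-order elements of the spin group, compatibly with rationality and conjugacy.

*Type $A_1$, $q\ne3$.* Take $x$ with eigenvalues $O_1$. For $q$ odd, $x$ is conjugate to $-x$ only if $\lambda_1^2=-1$, that is, only if $q=3$.

*Types $A_{2j-1},B_j,C_j$ with $j\ge2$, and ${}^2D_j$ with $j\ge4$ even.* Take $x=\lambda_j\in T_j(\mathbb F_q)$, viewed in $SL_{2j}$, $Sp_{2j}$, $SO_{2j+1}$ or $SO_{2j}^-$. It has odd order and is regular with anisotropic centralizer. It is conjugate to its inverse: in type $A$ because $O_j=O_j^{-1}$, and otherwise because the Weyl group contains $-1$.

*Split type $D_{j+1}$, $j\ge3$.* Take the regular odd-order element $(\lambda_j,1)$ of $T_j\times T_1\subset SO^+_{2j+2}$. It lies in $SO_{2j+1}$, so it is conjugate to its inverse.

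*Type ${}^2D_{j+2}$, $j\ge3$ odd.* Take $\bar x=(\lambda,\lambda_1,1)$ in $T_j\times T_1\times T_1\subset SO^-_{2j+4}$, with $\lambda$ of order $q^j+1$. Its stabilizer in the Weyl group is trivial. For $q$ odd, generators of $T_j(\mathbb F_q)$ and $T_1(\mathbb F_q)$ both have nontrivial spinor norm. So for every $q$, the element $\bar x$ lifts to a rational point $x$ of the spin group. This lift lies in $\operatorname{Spin}_{2j+3}$, so it is conjugate to its inverse. A central element $z$ of order 2 maps to 1 in $SO^-_{2j+4}$, since $j+2$ is odd. A Weyl element taking $x$ to $zx$ would therefore fix $\bar x$, which is impossible.

*Split types $E_6,E_7$.* Let $h=12$ or $18$ be the Coxeter number. The Coxeter torus has a rational point $x$ of prime order $\ell$, where $q$ has order $h$ modulo $\ell$. The rational Weyl group of this torus is cyclic of order $h$, with a generator acting by $x\mapsto x^q$. So $x$ has odd order, is in general position, and is conjugate to $x^{q^{h/2}}=x^{-1}$.

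*Types $G_2,{}^3D_4,F_4,{}^2E_6,E_8$.* Here $H(\mathbb F_q)/H^+$ has odd order, so any self-dual cuspidal will do. Duality permutes the cuspidal unipotent characters, which are listed in [Ca, §13.9]. For $F_4$, ${}^2E_6$ and $E_8$ there are 7, 3 and 13 of them, so one is fixed. In the other two types, $G_2[1]$ and ${}^3D_4[1]$ are the only cuspidal unipotent characters of their degrees.

*Type ${}^2A_{n-1}$, $n\ge3$.* Use (F2) with the following multisets.

| $n$ | multiset |
|---|---|
| $n\equiv3\pmod 4$ | $O_{(n-1)/2}\cup\{1\}$ |
| $n\equiv1\pmod 4$ | $O_{(n-3)/2}\cup\{1,1,1\}$ |
| $n\equiv2\pmod 4$ | $O_{n/2}$ |
| $n\equiv0\pmod 4$, $n\ge8$ | $O_{n/2-1}\cup O_1$ |
| $n=4$, $q\ge4$ | $\{\lambda_1^{\pm1},\lambda_1^{\pm2}\}$ |

Every index $j$ here is odd, so $O_j$ is a union of two orbits of length $j$ under $z\mapsto z^{-q}$. Each multiset is stable under inversion and has product 1. It remains to check, for $q$ odd, that it is not stable under multiplication by $-1$. The first two contain $1$ but not $-1$. The next two contain some $\lambda_j$ with $j\ge3$, but not $-\lambda_j$. The last contains $-\lambda_1$ only if $q=5$. ∎

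**Lemma 6.2.** *Let $G'$ be semisimple, with all factors of type $A_1(3)$ or all factors of type ${}^2A_3(5)$. Then $G'(\mathbb F_q)$ has an irreducible self-dual cuspidal representation.*

*Proof.* In the first case the dual group is $SL_2^r/Y$ with $Y\subset\{\pm1\}^r$. It has an anisotropic maximal torus $\mathbb G_m^r/Y$, on which Frobenius acts by $x\mapsto x^{-3}$. Choose $y\in Y$ with as many entries $-1$ as possible. Let $x_i$ have order 8 if $y_i=-1$, and order 4 otherwise. Then $x^{-4}=y$, so $x$ defines a rational point of the torus.

Suppose the Weyl element inverting the coordinates in a set $J$ fixes this point. Then the element $y'$ with entries $x_i^{-2}$ on $J$, and 1 elsewhere, lies in $Y$. So $y_i=1$ and $y'_i=-1$ for all $i\in J$. Comparing $yy'$ with $y$ gives $J=\emptyset$. Thus $x$ is in general position. Since the Weyl group contains $-1$, (F1) applies.

In the second case, the multiset $\{\lambda_1^{\pm1},\lambda_1^{\pm2}\}$ gives a self-dual cuspidal Deligne–Lusztig representation of each adjoint factor. Pull their tensor product back to $G'(\mathbb F_5)$. By (F1), exactly one constituent contains a given nondegenerate character $\theta$.

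We now use an idea of Prasad [P1]. Evaluate the sum of the positive coroots at $2\in\mathbb F_5^\times$. The resulting element acts by $4=-1$ on every simple root group, so it conjugates $\theta$ to $\theta^{-1}$. Hence the dual of our constituent is also a constituent containing $\theta$. By uniqueness, it is self-dual. ∎

*Proof of Theorem C.* (2) Let $G'$ be the quotient of $G$ by the subgroup generated by its central torus and its good factors. By Proposition 6.1, $G'$ is trivial or is as in Lemma 6.2. By Lang's theorem, $G(\mathbb F_q)$ surjects onto $G'(\mathbb F_q)$. Let $\tau$ be the inflation of an irreducible self-dual cuspidal representation of $G'(\mathbb F_q)$.

For each good factor choose $\pi_i$ as in the definition, and let $\pi$ be the pullback of $\boxtimes\pi_i$ to $G(\mathbb F_q)$. Then $\pi\otimes\tau$ is self-dual. It is cuspidal, because the unipotent radical of a maximal proper rational parabolic acts trivially on one of $\pi,\tau$ and has no fixed vector in the other.

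Let $\Gamma\subset G(\mathbb F_q)$ be the image of the rational points of the simply connected covers of the good factors. It is normal and acts trivially on $\tau$. As a representation of $G(\mathbb F_q)$, the space $\operatorname{End}_\Gamma(\pi)$ is $\bigoplus_{\omega\in\mathcal X}\omega$, where $\mathcal X=\prod\mathcal X(\pi_i)$. Hence
$$\dim\operatorname{End}_{G(\mathbb F_q)}(\pi\otimes\tau)=\#\{\omega\in\mathcal X:\tau\otimes\omega\simeq\tau\}.$$
This is the order of a subgroup of $\mathcal X$, so it is odd. Constituents that are not self-dual occur in pairs with equal multiplicities, and contribute an even number to the left side. So some constituent is self-dual.

(3) In (F2), an orbit of odd length that is stable under inversion is $\{1\}$ or $\{-1\}$. So a self-dual multiset of size 4 contains no orbit of length 3.

Let $q\in\{2,3\}$. Such a multiset has multiplicity $a$ at $1$, multiplicity $b$ at $-1$, and multiplicity $c$ at each of $\lambda_1^{\pm1}$; we put $b=0$ if $q=2$. Here $a+b+2c=4$ and $a,b,c\in\{0,1,3\}$. Trivial central character forces $b=0$, and then there is no solution. Thus neither $PGU_4(2)$ nor $PGU_4(3)$ has an irreducible self-dual cuspidal representation.

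For $q=3$, the multiset $\{1,1,1,-1\}$ gives a self-dual cuspidal representation of $U_4(3)$ with no nontrivial self-twist. Its restriction to $SU_4(3)$ is therefore irreducible.

(1) Pull an irreducible self-dual cuspidal representation back to $G_{\rm sc}(\mathbb F_q)$. By Clifford theory, each simply connected factor has an irreducible cuspidal representation that is conjugate to its dual under the rational points of its adjoint group. Lemma 5.1 excludes type $A_{2r}$. Since $SU_4(2)=PGU_4(2)$, the proof of (3) excludes type ${}^2A_3(2)$. ∎

## References

[Ad] J. D. Adler, *Self-contragredient supercuspidal representations of $GL_n$*, Proc. Amer. Math. Soc. 125 (1997), 2471–2479.

[AM] J. D. Adler and M. Mishra, *Self-dual cuspidal representations*, Represent. Theory 24 (2020), 210–228. Statements and numbering refer to arXiv:1903.02770, version dated 28 October 2019.

[BP] R. Beuzart-Plessis, *A short proof of the existence of supercuspidal representations for all reductive $p$-adic groups*, Pacific J. Math. 282 (2016), 27–34.

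[BT] A. Borel and J. Tits, *Groupes réductifs*, Publ. Math. IHÉS 27 (1965).

[BH1] C. J. Bushnell and G. Henniart, *The local Langlands conjecture for $GL(2)$*, Springer, 2006.

[BH2] C. J. Bushnell and G. Henniart, *Self-dual representations of some dyadic groups*, Math. Ann. 351 (2011).

[Ca] R. W. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[GM] M. Geck and G. Malle, *The character theory of finite groups of Lie type*, Cambridge University Press, 2020.

[GSZ] M. Grabitz, A. J. Silberger and E.-W. Zink, *Level zero types and Hecke algebras for local central simple algebras*, J. Number Theory 91 (2001).

[GR] B. H. Gross and M. Reeder, *Arithmetic invariants of discrete Langlands parameters*, Duke Math. J. 154 (2010).

[HO] G. Henniart and M. Oi, *Simple supercuspidal L-packets of symplectic groups over dyadic fields*, arXiv:2207.12985.

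[HV] G. Henniart and M.-F. Vignéras, *Representations of $SL_2(F)$*, arXiv:2404.11188.

[LS] G. Lusztig and B. Srinivasan, *The characters of the finite unitary groups*, J. Algebra 49 (1977).

[Ma] G. W. Mackey, *Symmetric and anti symmetric Kronecker squares and intertwining numbers of induced representations of finite groups*, Amer. J. Math. 75 (1953).

[Mi] M. Mishra, *Signs of self-dual depth-zero supercuspidal representations*, arXiv:1610.04149.

[MP] A. Moy and G. Prasad, *Jacquet functors and unrefined minimal K-types*, Comment. Math. Helv. 71 (1996).

[P1] D. Prasad, *On the self-dual representations of finite groups of Lie type*, J. Algebra 210 (1998).

[P2] D. Prasad, *Some remarks on representations of a division algebra and of the Galois group of a local field*, J. Number Theory 74 (1999).

[Re] D. Renard, *Représentations des groupes réductifs $p$-adiques*, Soc. Math. France, 2010.

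[SS] V. Sécherre and S. Stevens, *Représentations lisses de $GL_m(D)$, IV: représentations supercuspidales*, J. Inst. Math. Jussieu 7 (2008); arXiv:math/0607298.

[Si] A. J. Silberger, *Isogeny restrictions of irreducible admissible representations are finite direct sums of irreducible admissible representations*, Proc. Amer. Math. Soc. 73 (1979), 263–264.

[Ti] J. Tits, *Classification of algebraic semisimple groups*, Proc. Sympos. Pure Math. 9 (1966); and *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979), §4.

[Vi] M.-F. Vignéras, *The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I*, Compos. Math. 152 (2016).
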